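\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Guided sampling from diffusion models under low-dimensional rewards}
\author{Claude}
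\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of sampling from a distribution that is known only through a diffusion model and is tilted by a Lipschitz reward depending on a fixed number of linear functionals. We show that, with exact scores, this can be done in polynomial time for every such reward. This includes negative-definite quadratic rewards of bounded rank, for which Moitra, Risteski and Rohatgi left the question open and expected the opposite answer. The sampler is a diffusion guided by a signed combination of exponential tilts, followed by a rejection step. For scores with a uniform error, we prove that this method is optimal among all algorithms: up to polynomial factors, the query complexity equals the value of a linear programme determined by the reward and the error. In particular, polynomially many queries of inverse polynomial accuracy suffice if and only if the reward is within logarithmic distance of a convex function.
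\end{abstract}

\maketitle

\section{Introduction}

A trained diffusion model is often used as a prior. One then wishes to sample from the learned distribution after reweighting it by the likelihood of an observation or by the exponential of a reward, and to do so without further training. Sampling from the prior itself takes polynomial time under minimal assumptions \cite{Chen}, whereas the reweighted problem is intractable in general \cite{Gupta, Bruna}. It is therefore natural to ask which rewards can be handled for \emph{every} prior.

The present paper answers this question for Lipschitz rewards that depend on the state through a fixed number of linear functionals. Examples are the log-likelihoods of a few linear measurements with Gaussian or Laplace noise. The answer depends on the accuracy of the scores, and we determine this dependence up to polynomial factors.

\subsection{Setup}\label{sec:setup}
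Let $K=[-1,1]^k$, let $R\geq 1$ and let $L\in\R^{k\times d}$ have operator norm at most one. The \emph{prior} $p$ is an arbitrary probability measure supported on
\begin{equation}\label{eq:support}
\{x\in\R^d : |x|\leq R,\ Lx\in K\}.
\end{equation}
The \emph{reward} is a function $f:K\to\R$ with $|f(u)-f(v)|\leq\Lambda|u-v|_\infty$ for some $\Lambda\geq1$. Our target is
\begin{equation}\label{eq:target}
\pi(\df x)\propto e^{f(Lx)}\,p(\df x).
\end{equation}
Any Lipschitz function of $k$ linear functionals on the ball of radius $R$ takes this form after rescaling, in such a way that the second constraint in \eqref{eq:support} follows from the first.

The prior is accessed through its \emph{denoiser}
\[
m(t,\theta):=\int x\,p_{t,\theta}(\df x),\qquad p_{t,\theta}(\df x)\propto e^{\ip{\theta}{x}-t|x|^2/2}\,p(\df x),\qquad t>0,\ \theta\in\R^d.
\]
This is equivalent to the usual score oracle. Indeed, if $s_\sigma$ is the score of $cX+\sigma Z$, where $X\sim p$, $Z$ is standard Gaussian and $c=\sqrt{1-\sigma^2}$, then Tweedie's formula gives $y+\sigma^2s_\sigma(y)=c\,m(c^2/\sigma^2,cy/\sigma^2)$.

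A \emph{$\delta$-accurate oracle} is a measurable function $\widetilde m$ with $|\widetilde m-m|\leq\delta$ everywhere. An \emph{$(\eps,\delta)$-sampler} is a randomised algorithm with the following property: for every prior as above and every $\delta$-accurate oracle, the law of its output is within $2$-Wasserstein distance $\eps$ of $\pi$. The algorithm knows $f$, $L$ and $R$, and may choose its queries adaptively. We always take $\eps\leq1$. Costs are worst-case costs. Queries, evaluations of $f$, real arithmetic, elementary functions and Gaussian or uniform draws each count as one operation.

We address two questions raised by Moitra, Risteski and Rohatgi \cite{MRR1}.

Firstly, suppose that the scores are exact. For a reward $x^\top Ax$ with $A$ of bounded rank, is there a sampler with running time polynomial in $d$, $R$, $1/\eps$ and $\|A\|$? They construct one for positive semi-definite $A$. For negative semi-definite $A$ they leave the question open and consider such an algorithm unlikely to exist \cite[Section 1.1]{MRR1}. We show that it exists, and that the same holds for every Lipschitz $f$ (Theorem \ref{thm:poly} and Corollary \ref{cor:quadratic}).

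Secondly, what is the effect of errors in the scores? This is posed in \cite[Section 2]{MRR1} and again in \cite[Section 2.1]{MRR2}. We define a number $Q_f(\delta)$ through a linear programme on $K$ and prove that, for fixed $k$, it equals the optimal number of queries up to polynomial factors (Theorem \ref{thm:complexity}).

\subsection{Related work}
For observations of growing dimension, posterior sampling with a diffusion prior is hard under standard assumptions \cite{Gupta, Bruna}. Positive results restrict the signal-to-noise ratio \cite{Bruna}, assume a form of log-concavity of the prior \cite{Xun}, or weaken the notion of approximation \cite{Parulekar}. Other schemes are consistent in the limit of many particles \cite{Wu} or of a fine discretisation \cite{Jiao}. If a bounded number of measurements is generated from the prior itself, rejection sampling is efficient for most realisations \cite{Gupta}. That argument does not apply to a given reward or observation, for which $\pi$ may live on a set of exponentially small prior mass.

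The closest works are \cite{MRR1} and \cite{MRR2}, both of which assume exact scores. The first shows that linear tilts amount to a shift of the oracle, and treats positive semi-definite quadratic rewards of bounded rank. It also proves NP-hardness for negative semi-definite matrices of rank one with exponentially large entries. The second gives a polynomial-time sampler for every \emph{convex} Lipschitz $f$, by rejection from a mixture of linear tilts. To our knowledge, this was the largest class of rewards known to be tractable for all priors. We use both the shift and the rejection step. What is new is that the mixture is replaced by a signed combination, and that the resulting method is shown to be optimal.

\subsection{Approach}
We work with the stochastic localisation process $\theta_t=tX+B_t$, where $X\sim p$ and $B$ is a Brownian motion \cite{Eldan, AMS}. It has drift $m(t,\theta_t)$, and $\theta_t/t\to X$. Replacing $p$ by $\pi$ is a Doob transform. It adds $\nabla_\theta\log h$ to the drift, where
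\[
h(t,\theta)=\int e^{f(Lx)}\,p_{t,\theta}(\df x).
\]
The oracle does not supply $h$. In the method of \emph{guided proposals} \cite{DelyonHu, Schauer}, one substitutes a computable function for $h$ and corrects by a likelihood ratio. We use the variant in which the guiding term is built from a surrogate likelihood and the ratio of the true to the surrogate likelihood enters the weight, as in \cite[Section 4.4]{PAM}.

Our surrogate for $e^f$ is an exponential sum $g(u)=\sum_jc_je^{\ip{\omega_j}{u}}$. If all $c_j$ are positive, then $\log g$ is convex, so that only nearly convex rewards can be approximated. With coefficients of both signs this restriction disappears. The measure $g(Lx)p(\df x)$ is then no longer a mixture, but the drift of its localisation process is still a ratio of two finite sums. These sums involve exponentially large cancellations, so Monte Carlo estimates of their terms are of no use. We compute the terms by thermodynamic integration \cite{GelmanMeng}. As the integrand is analytic in a strip, the cost is only logarithmic in the required precision. Recovering a constrained partition function from accurate values of unconstrained ones is in the spirit of the interpolation method in counting complexity \cite{Valiant}.

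An oracle with error $\delta$ can resolve cancellations of size about $1/\delta$. If no good surrogate respects this limit, then duality produces two measures on $K$ with almost the same Laplace transform and very different expected rewards. A similar duality underlies moment-matching lower bounds in statistics \cite{LNS}. We lift the two measures to a sphere, on which the variable $t$ carries no information, and hide one of them in a random cap.

\subsection{Outline}
In Section \ref{sec:guided} we define guides, show how to evaluate the guided drift and construct an explicit guide. Section \ref{sec:sampling} contains the sampler and the polynomial-time result. Section \ref{sec:inexact} determines the query complexity for inexact scores. Quadratic rewards are treated in Section \ref{sec:case}. The proofs are collected in the appendices.

\subsection{Frequently used notation}
We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ for the Euclidean, $\ell^1$ and supremum norms, and $\|\cdot\|$ for the operator norm. Lipschitz constants on $K$ refer to $|\cdot|_\infty$. The map $\Pi_K$ clips each coordinate to $[-1,1]$. For a finite signed measure $\mu$ on $K$, we set $\mu(\varphi)=\int\varphi\,\df\mu$ and $\widehat\mu(\omega)=\int e^{\ip{\omega}{u}}\mu(\df u)$. The letter $C$ denotes a sufficiently large absolute constant and $C_k$ one that depends only on $k$. Their values may change between occurrences.

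\section{Changes of measure}\label{sec:guided}

This section introduces a tractable substitute $\pi^g$ for $\pi$. The proofs are given in Appendix \ref{app:A}.

\subsection{The guided distribution}
An \emph{exponential sum} $g$ and its \emph{majorant} $\bar g$ are expressions
\[
g(u)=\sum_{j=1}^Jc_je^{\ip{\omega_j}{u}},\qquad \bar g(u)=\sum_{j=1}^J|c_j|e^{\ip{\omega_j}{u}},\qquad c_j\in\R,\ \omega_j\in\R^k.
\]
Frequencies may be repeated. Merging equal frequencies can only decrease $\bar g$.

\begin{definition}\label{def:guide}
Let $\eta\in(0,1]$ and $Q\geq1$. An exponential sum $g$ is an \emph{$(\eta,Q)$-guide} for $f$ if
\begin{equation}\label{eq:guide}
e^f\leq g\leq Qe^f\quad\text{and}\quad \eta\,\bar g\leq g\qquad\text{on }K.
\end{equation}
It has \emph{size at most $S$} if $\log g$ is $S$-Lipschitz on $K$ and none of $k$, $\Lambda$, $\log Q$, $J$, $|\omega_1|_1,\dots,|\omega_J|_1$ exceeds $S$.
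\end{definition}

Thus $Q$ measures the quality of the approximation and $1/\eta$ the amount of cancellation. Given a guide, define
\[
\pi^g(\df x)\propto g(Lx)\,p(\df x),\qquad \alpha(x):=\frac{e^{f}}{g}(\Pi_KLx)\in[1/Q,1].
\]
Then $\df\pi/\df\pi^g$ is proportional to $\alpha$. Let $m^g$ be the denoiser of $\pi^g$ and put
\[
h_j(t,\theta):=\int e^{\ip{\omega_j}{Lx}}\,p_{t,\theta}(\df x).
\]

\begin{proposition}\label{prop:formula}
If $g$ is an $(\eta,Q)$-guide, then for all $t>0$ and $\theta\in\R^d$,
\begin{gather}
m^g(t,\theta)=\frac{\sum_jc_jh_j(t,\theta)\,m(t,\theta+L^\top\omega_j)}{\sum_jc_jh_j(t,\theta)},\qquad
\eta\sum_j|c_j|h_j\leq\sum_jc_jh_j,\label{eq:mg}\\
\log h_j(t,\theta)=\int_0^1\ip{\omega_j}{L\,m(t,\theta+sL^\top\omega_j)}\,\df s.\label{eq:hj}
\end{gather}
\end{proposition}

\subsection{Computing the guided drift}
The next result shows that the number of queries needed to evaluate $m^g$ depends only logarithmically on the amount of cancellation.

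\begin{proposition}\label{prop:drift}
Let $g$ be an $(\eta,Q)$-guide of size at most $S$. Let $\zeta\in(0,1]$ and set $\delta_0:=\eta\zeta/(20RS)$. From any $\delta_0$-accurate oracle one can compute, deterministically, a vector $b(t,\theta)$ with
\[
|b(t,\theta)|\leq R,\qquad |b(t,\theta)-m^g(t,\theta)|\leq\zeta.
\]
This takes at most $CS^2\log(1/\delta_0)$ queries and $CdS^3\log^2(1/\delta_0)$ operations.
\end{proposition}

\subsection{An explicit guide}
The cancellation in our guide is governed by the following parameter $a$.

\begin{assumption}\label{ass:a}
The number $a\in[0,\Lambda^2]$ is such that, for every $v$ in the interior of $K$, we are given $\ell_v\in\R^k$ with $|\ell_v|_1\leq\Lambda$ and
\[
f(u)\geq f(v)+\ip{\ell_v}{u-v}-a|u-v|^2-1,\qquad u\in K.
\]
\end{assumption}

\begin{remark}\label{rem:a}
This does not restrict $f$. Since $\Lambda s\leq1+\Lambda^2s^2/4$, the assumption always holds with $a=\Lambda^2/4$ and $\ell_v=0$. It also holds with $\ell_v=\nabla f(v)$ if $\nabla^2f\succeq-2aI$, and with $a=0$ if $f$ is convex.
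\end{remark}

Let $n=\lceil8a\rceil$ and $N=\lceil\Lambda+\sqrt{kn}\rceil$. Divide $K$ into $N^k$ equal cubes and let $\mathcal G$ be the set of their centres. Define
\begin{equation}\label{eq:explicit}
g(u):=9\sum_{v\in\mathcal G}e^{f(v)+\ip{\ell_v}{u-v}}\prod_{i=1}^k\Bigl(2-\cosh\frac{u_i-v_i}{2}\Bigr)^n .
\end{equation}

\begin{proposition}\label{prop:explicit}
Under Assumption \ref{ass:a}, the function \eqref{eq:explicit} is an $(8^{-kn},25N^k)$-guide. Its size, and the cost of computing its coefficients, are at most $(2k\Lambda)^{Ck}$.
\end{proposition}

\section{Guided rejection sampling}\label{sec:sampling}

We sample approximately from $\pi^g$ by an Euler scheme for its localisation process, and accept the result with probability $\alpha$. Given an $(\eta,Q)$-guide of size at most $S$, set
\begin{equation}\label{eq:parameters}
\begin{gathered}
\gamma=\frac{\eps^2}{100R^2},\qquad T=\frac{32S^2d}{\gamma^2},\qquad \Gamma=\log\frac{3Q}{\gamma},\qquad \zeta=\frac{\gamma}{\sqrt{32T\Gamma}},\\
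H=\frac{8dR^4T}{\zeta^2},\qquad I=\bigl\lceil2H(\Gamma+\log(2dH))\bigr\rceil,\qquad \tau=\frac TI .
\end{gathered}
\end{equation}
The procedure is summarised in Algorithm \ref{alg:main}.

\begin{algorithm}[ht]
\caption{Guided rejection sampler}\label{alg:main}
\KwIn{Oracle $\widetilde m$, reward $f$, guide $g$, parameters \eqref{eq:parameters}}
\KwOut{An approximate sample of $\pi$}
\For{each of $\lceil Q\log(1/\gamma)\rceil$ independent trials}{
Set $\theta=0$\;
\For{$i=1$ \KwTo $I$}{
Compute $b(i\tau,\theta)$ as in Proposition \ref{prop:drift}\;
Draw $\xi\sim\mathcal N(0,\mathrm{Id})$ and set $\theta\gets\theta+\tau\,b(i\tau,\theta)+\sqrt\tau\,\xi$\;
}
Set $Y=\theta/T$\;
With probability $\alpha(Y)$, stop and return the projection of $Y$ onto $\{|x|\leq R\}$\;
}
Return $0$\;
\end{algorithm}

\begin{theorem}\label{thm:sampler}
Let $g$ be an $(\eta,Q)$-guide of size at most $S$, and let $P_0=(2dRS/\eps)^C$. Then Algorithm \ref{alg:main} is an $(\eps,\eta/P_0)$-sampler. It uses at most $QP_0\log^2(e/\eta)$ operations.
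\end{theorem}

The required accuracy depends on $Q$ only through $\log Q\leq S$, although the acceptance probability may be as small as $1/Q$. This will matter in Section \ref{sec:inexact}. Inserting the explicit guide gives our first main result.

\begin{theorem}\label{thm:poly}
Let $f$ be any $\Lambda$-Lipschitz reward and let $P=(2k\Lambda)^{Ck}(dR/\eps)^C$. With exact scores, $\pi$ can be sampled to $2$-Wasserstein error $\eps$ in at most $P$ operations. The same holds with any $\delta$-accurate oracle such that
\[
\delta\leq e^{-17ka}/P,
\]
where $a$ is as in Assumption \ref{ass:a}. One may always take $a=\Lambda^2/4$.
\end{theorem}

\begin{remark}
The algorithm reads only polynomially many bits of each answer of the oracle. It therefore does not rely on the infinite precision of exact scores. We have not attempted to optimise the exponents.
\end{remark}

\section{Sampling with inexact scores}\label{sec:inexact}

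The accuracy required in Theorem \ref{thm:poly} is exponentially small in $a$. We now determine what can be achieved with less. In this section $k$ is fixed. The proofs are given in Appendix \ref{app:B}.

\subsection{The optimal guide}
For $\eta\in(0,1]$, let
\[
Q_f(\eta):=\inf\{Q: f\text{ has an }(\eta,Q)\text{-guide}\}.
\]
After splitting the coefficients into positive and negative parts, this is an infinite linear programme. It involves neither the prior nor the dimension $d$. A constant guide shows that $Q_f(\eta)\leq e^{2\Lambda}$. Let $f^{**}$ be the greatest convex minorant of $f$ on $K$, and define the \emph{convexity gap}
\[
\Delta(f):=\sup_K\,(f-f^{**}).
\]

\begin{proposition}\label{prop:Q}
Let $0<\eta'\leq\eta\leq1$.
\begin{itemize}
\item[(i)] $Q_f(\eta')\leq Q_f(\eta)\leq2(\eta/\eta')\,Q_f(\eta')$.
\item[(ii)] $\eta\,e^{\Delta(f)}\leq Q_f(\eta)\leq e^3(30\Lambda^2)^k\,e^{\Delta(f)}$.
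\item[(iii)] There is an $(\eta/3,\,45Q_f(\eta))$-guide of size at most $C_k(\Lambda+\log(1/\eta))^{2k+1}$.
\end{itemize}
\end{proposition}

If there is no good guide, then there are two measures that linear tilts cannot tell apart.

\begin{proposition}\label{prop:dual}
Let $\eta\in(0,1/2]$ and $1\leq Q<Q_f(\eta)$. There are non-zero finite positive measures $\mu,\nu$ on $K$ such that
\begin{equation}\label{eq:dual}
\mu(e^f)>Q\,\nu(e^f)\qquad\text{and}\qquad|\widehat\mu-\widehat\nu|\leq\eta\,(\widehat\mu+\widehat\nu)\ \text{ on }\R^k.
\end{equation}
\end{proposition}

\subsection{The query complexity}
Our second main result states that no algorithm improves on guided rejection sampling by more than a polynomial factor.

\begin{theorem}\label{thm:complexity}
Let $f$ be any $\Lambda$-Lipschitz reward and let $\delta\in(0,1]$.
\begin{itemize}
\item[(i)] Put $P=\bigl(2dR(\Lambda+\log(1/\delta))/\eps\bigr)^{C_k}$. If $P\delta\leq1$, then for every $L$ there is an $(\eps,\delta)$-sampler that makes at most $P\,Q_f(\delta)$ queries.
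\item[(ii)] Suppose that $d\geq k+16\Lambda$ and $R\geq C_kd^3\log^2(2/\delta)$, and let $L$ be the projection onto the first $k$ coordinates. Then every $(1,\delta)$-sampler makes at least
\[
\frac{Q_f(\delta)}{C_kR}-1
\]
queries, regardless of its running time.
\end{itemize}
\end{theorem}

The condition $P\delta\leq1$ holds as soon as $\delta$ is below an inverse polynomial in $d$, $R$, $\Lambda$ and $1/\eps$. The guide used in (i) does not depend on the prior. Once it is given, the bound in (i) also holds for the number of operations.

Let $(f_\Lambda)_{\Lambda\geq2}$ be a family of rewards on $K$, with $f_\Lambda$ being $\Lambda$-Lipschitz. We call it \emph{robustly tractable} if there is a polynomial $P=P(d,R,\Lambda,1/\eps)$ such that, for all values of the parameters and all $L$, some $(\eps,1/P)$-sampler makes at most $P$ queries.

\begin{corollary}\label{cor:robust}
The family $(f_\Lambda)$ is robustly tractable if and only if $\Delta(f_\Lambda)=O(\log\Lambda)$.
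\end{corollary}

\begin{remark}\label{rem:L2}
The lower bound remains valid if the error of the oracle is only bounded in mean square under the noised prior, as this allows more oracles. In that model, however, even linear rewards are out of reach. Let $u_0$ minimise and $u_1$ maximise $f$. In $\R^{k+1}$, put $x_0=(u_0,0)$ and $x_\pm=(u_1,\pm2)$, and let $R^2=k+4$. Consider $p_\pm=(1-q)\delta_{x_0}+q\delta_{x_\pm}$ with $q=\delta^2/(4R^2)$. By Jensen's inequality, the constant oracle $x_0$ has root mean square error at most $\delta$ for both priors at every noise level. If $qe^{\max f-\min f}\geq9$, the two targets give mass at least $9/10$ to $x_+$ and $x_-$ respectively, so their $2$-Wasserstein distance exceeds $2$. No number of queries then achieves error $1$ for both. This is the reason for working with uniform errors.
\end{remark}

\section{Case study: quadratic rewards}\label{sec:case}

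We return to the setting of \cite{MRR1}. The proofs are given in Appendix \ref{app:C}.

\begin{corollary}\label{cor:quadratic}
Let $p$ be supported on $\{|x|\leq R\}$. Let $A\in\R^{d\times d}$ be symmetric of rank $k\geq1$, with eigenvalues of arbitrary signs, and let $v\in\R^d$. Given exact scores and a spectral decomposition of $A$, the distribution proportional to $e^{x^\top Ax+\ip vx}p(\df x)$ can be sampled to $2$-Wasserstein error $\eps$ in
\[
\bigl(2k(1+\|A\|R^2)\bigr)^{Ck}(dR/\eps)^C
\]
operations.
\end{corollary}

In particular, a posterior given a bounded number of linear measurements with Gaussian noise can be sampled in time polynomial in the inverse noise level, for every prior and every value of the observation. Already for one measurement, the number of accurate bits needed is of the order of the inverse noise variance.

\begin{corollary}\label{cor:single}
Let $a\geq1$, $Lx=x_1$ and $f(u)=-au^2$. This corresponds to observing the value $0$ for $x_1+\mathcal N(0,1/(2a))$.
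\begin{itemize}
\item[(i)] With $P=(2adR/\eps)^C$, there is an $(\eps,e^{-17a}/P)$-sampler that uses at most $P$ operations.
\item[(ii)] For $d=1+\lceil32a\rceil$ and some $R\leq Ca^5$, every $(1,e^{-a/2})$-sampler makes at least $e^{a/2}/(Ca^5)-1$ queries.
\end{itemize}
\end{corollary}

\begin{remark}
The dependence on $\|A\|$ in Corollary \ref{cor:quadratic} cannot be removed unless $\mathrm{NP}\subseteq\mathrm{BPP}$ \cite{MRR1}. A variant of that reduction explains why the exponent grows with $k$. Packing $n$ items with sizes $s_i$, given in unary, into $k$ bins of capacity $B$ is $\mathrm W[1]$-hard with parameter $k$ \cite{Jansen}. After adding items of size one, we may assume that $\sum_is_i=kB$. Let $p$ be uniform on $\{e_1,\dots,e_k\}^n\subset\R^{nk}$, whose denoiser is explicit, and take the reward
\[
-(n\log k+5)\sum_{j=1}^k\Bigl(\sum_{i=1}^ns_ix_{ij}-B\Bigr)^2.
\]
If a packing exists, the packings carry mass at least $1-e^{-5}$ under the target. Rounding a sample of error $1/10$ then finds one with probability at least $9/10$. A running time of the form $F(k)\,\mathrm{poly}(d,R,\|A\|)$ would thus give a randomised fixed-parameter algorithm for a $\mathrm W[1]$-hard problem.
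\end{remark}

\appendix

\section{}\label{app:A}

\subsection{Proofs of Section \ref{sec:guided}}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
The vector $m^g(t,\theta)$ is the mean of the probability measure proportional to
\[
g(Lx)\,p_{t,\theta}(\df x)=\sum_jc_jh_j(t,\theta)\,p_{t,\theta+L^\top\omega_j}(\df x).
\]
This gives the identity in \eqref{eq:mg}. The inequality follows by integrating $\eta\bar g(Lx)\leq g(Lx)$ against $p_{t,\theta}$. Lastly, the integrand in \eqref{eq:hj} is the derivative of $s\mapsto\log\int e^{s\ip{\omega_j}{Lx}}p_{t,\theta}(\df x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
\textit{Step One: the weights.} Fix $t$, $\theta$ and $j$. Let $V=\ip{\omega_j}{LX}$ with $X\sim p_{t,\theta}$, so that $|V|\leq S$. The integrand in \eqref{eq:hj} is $\varphi(s)=\E[Ve^{sV}]/\E[e^{sV}]$. For complex $s$ with $|\operatorname{Im}s|\leq1/S$,
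\[
\operatorname{Re}\E[e^{sV}]\geq\cos(1)\,\E[e^{V\operatorname{Re}s}]\geq\tfrac12\,\E[e^{V\operatorname{Re}s}].
\]
Hence $\varphi$ is holomorphic on this strip and bounded there by $2S$.

Divide $[0,1]$ into $\lceil S\rceil$ equal intervals, each of half-length at most $1/(2S)$, and let $r=\lceil\log_2(8/\delta_0)\rceil$. By Cauchy's estimates, on each interval $\varphi$ is within $4S2^{-r}$ of its Taylor polynomial of degree $r-1$ at the midpoint. On each interval we apply Fej\'er's first quadrature rule with $r$ nodes \cite{DavisRabinowitz}. This rule has explicit trigonometric nodes and weights, its weights are positive, and it is exact for polynomials of degree less than $r$. The total quadrature error is therefore at most $8S2^{-r}\leq S\delta_0$. Since the weights are positive and sum to one, replacing $m$ by $\widetilde m$ adds an error of at most $S\delta_0$. We obtain $\widetilde h_j$ with $|\log\widetilde h_j-\log h_j|\leq2S\delta_0$. Consequently,
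\[
|\widetilde h_j-h_j|\leq4S\delta_0h_j\qquad\text{and}\qquad\widetilde h_j\leq2h_j.
\]

\textit{Step Two: the drift.} Let $m_j$ and $\widetilde m_j$ be the values of $m$ and $\widetilde m$ at $(t,\theta+L^\top\omega_j)$, and put $G=\sum_jc_jh_j>0$. By \eqref{eq:mg},
\[
\sum_jc_j\widetilde h_j\geq(1-4S\delta_0/\eta)\,G\geq G/2.
\]
Moreover, $\sum_jc_jh_j(m_j-m^g)=0$, so that
\begin{align*}
\Bigl|\sum_jc_j\widetilde h_j(\widetilde m_j-m^g)\Bigr|
&\leq\sum_j|c_j|\,|\widetilde h_j-h_j|\,|m_j-m^g|+\sum_j|c_j|\,\widetilde h_j\,|\widetilde m_j-m_j|\\
&\leq(8RS+2)\,\delta_0G/\eta.
\end{align*}
Thus $\sum_jc_j\widetilde h_j\widetilde m_j/\sum_jc_j\widetilde h_j$ is within $20RS\delta_0/\eta=\zeta$ of $m^g$. We let $b$ be its projection onto the ball of radius $R$, which contains $m^g$. The number of queries is $J(1+r\lceil S\rceil)$. Each is processed in $O(kd)$ operations, and the quadrature weights cost $O(r^2)$.
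\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
The function $\beta(s)=2-\cosh(s/2)$ is an exponential sum with majorant $\bar\beta(s)=2+\cosh(s/2)$. For $|z|\leq1$ we have $z^2/2\leq\cosh z-1\leq0.544z^2$. Hence, for $|s|\leq2$,
\[
1-s^2/7\leq\beta(s)\leq e^{-s^2/8},\qquad\beta(s)\geq0.456,\qquad\bar\beta(s)\leq8\beta(s),\qquad|\beta'(s)|\leq2\beta(s).
\]
Let $g_v$ be the summand in \eqref{eq:explicit} indexed by $v$, so that $g=9\sum_vg_v$. It is positive on $K$ and satisfies $\bar g_v\leq8^{kn}g_v$. Therefore $\bar g\leq8^{kn}g$.

Since $n\geq8a$, the product in $g_v$ is at most $e^{-a|u-v|^2}$. Assumption \ref{ass:a} gives $g_v\leq e^{f+1}$, and so $g\leq25N^ke^f$. Conversely, given $u\in K$, choose $v\in\mathcal G$ with $|u-v|_\infty\leq1/N$. Then
\[
g(u)\geq9\,e^{f(u)-2\Lambda/N}\Bigl(1-\frac{kn}{7N^2}\Bigr)\geq\frac{54}{7e^2}\,e^{f(u)}\geq e^{f(u)}.
\]

Each $g_v$ satisfies $|\nabla g_v|_1\leq(\Lambda+2kn)g_v$, and hence so does $g$. After expanding the powers, $g$ has at most $N^k(2n+1)^k$ terms, with frequencies of $\ell^1$-norm at most $\Lambda+kn/2$. As $n\leq9\Lambda^2$ and $N\leq5\sqrt k\Lambda$, the bounds on the size and the cost follow.
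\end{proof}

\subsection{Proofs of Section \ref{sec:sampling}}

\begin{proof}[Proof of Theorem \ref{thm:sampler}]
Since $\log Q\leq S$, the numbers $1/\gamma$, $1/\zeta$ and $I$ are bounded by fixed powers of $2dRS/\eps$. The claims on the cost and on the required accuracy thus follow from Proposition \ref{prop:drift}. It remains to bound the error.

We use the following elementary fact twice. If $w,w'$ are positive integrable weights on a probability space and $\E|w-w'|\leq c\,\E w$, then the probability measures with densities proportional to $w$ and $w'$ are within total variation distance $c$.

\textit{Step One: the likelihood ratio of the Euler scheme.} Under $\P$, let $X\sim\pi^g$ and $\theta_t=tX+B_t$, where $B$ is an independent Brownian motion. By Bayes' formula, $\E[X\mid\theta_s,\,s\leq t]=m^g(t,\theta_t)$. By the innovation theorem \cite[Theorem 7.12]{LS}, the process $W_t=\theta_t-\int_0^tm^g(s,\theta_s)\,\df s$ is a Brownian motion in the filtration of $\theta$. For $s\in((i-1)\tau,i\tau]$, define
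\[
e_s=b(i\tau,\theta_{(i-1)\tau})-m^g(s,\theta_s),
\]
and let
\[
\Psi=\exp\Bigl(\int_0^T\ip{e_s}{\df W_s}-\frac12\int_0^T|e_s|^2\,\df s\Bigr).
\]
As $|e_s|\leq2R$, Girsanov's theorem applies. Under $\df\P'=\Psi\,\df\P$, the process $W'=W-\int e_s\,\df s$ is a Brownian motion and $(\theta_{i\tau})_i$ is the chain of Algorithm \ref{alg:main}. We claim that
\begin{equation}\label{eq:Psi}
\P(|\log\Psi|>\gamma)\leq\gamma/Q\qquad\text{and}\qquad\P'(|\log\Psi|>\gamma)\leq\gamma/Q.
\end{equation}

The derivative of $m^g$ in $\theta$ is a covariance matrix of norm at most $R^2$. Its derivative in $t$ is the covariance of $x$ and $-|x|^2/2$, which has norm at most $R^3$. Let $\mathcal E$ be the event that, on each step, $W$ stays within $\zeta/(2R^2)$ of its value at the beginning of the step. The drift of $\theta$ is bounded by $R$, and $\tau\leq T/H\leq\zeta/(4R^3)$. On $\mathcal E$ we therefore have
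\[
|e_s|\leq\zeta+R^2\Bigl(R\tau+\frac{\zeta}{2R^2}\Bigr)+R^3\tau\leq2\zeta.
\]
A union bound over steps and coordinates gives
\[
\P(\mathcal E^c)\leq2dI\exp\Bigl(-\frac{\zeta^2}{8dR^4\tau}\Bigr)=2dIe^{-I/H}\leq2dHe^{-I/(2H)}\leq e^{-\Gamma}.
\]
On $\mathcal E$ it holds that $\int_0^T|e_s|^2\df s\leq4\zeta^2T\leq\gamma$. By the exponential martingale inequality,
\[
\P\Bigl(\mathcal E\cap\Bigl\{\Bigl|\int_0^T\ip{e_s}{\df W_s}\Bigr|>\frac\gamma2\Bigr\}\Bigr)\leq2\exp\Bigl(-\frac{\gamma^2}{32\zeta^2T}\Bigr)=2e^{-\Gamma}.
\]
Since $3e^{-\Gamma}=\gamma/Q$, the first bound in \eqref{eq:Psi} follows. Under $\P'$ the drift of $\theta$ is again bounded by $R$, and $\log\Psi=\int_0^T\ip{e_s}{\df W'_s}+\frac12\int_0^T|e_s|^2\df s$. The same argument with $W'$ in place of $W$ gives the second bound.

\textit{Step Two: the rejection step.} Let $Y=\theta_T/T$. Using \eqref{eq:Psi} and $1/Q\leq\alpha\leq1$,
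\begin{equation}\label{eq:first}
\E\bigl[\alpha(Y)|\Psi-1|\bigr]\leq(e^\gamma-1)\,\E\alpha(Y)+2\gamma/Q\leq4\gamma\,\E\alpha(Y).
\end{equation}
Under $\P$ we have $Y=X+Z/\sqrt T$, with $Z$ standard Gaussian and independent of $X$. The function $\log\alpha$ is $2S$-Lipschitz on $\R^d$ for the Euclidean norm. Moreover,
\[
\frac{2S|Z|}{\sqrt T}=\frac{\gamma|Z|}{\sqrt{8d}}\leq\frac\gamma4+\frac{\gamma|Z|^2}{8d},\qquad\E e^{\gamma|Z|^2/(8d)}=\Bigl(1-\frac{\gamma}{4d}\Bigr)^{-d/2}\leq e^{\gamma/4}.
\]
By independence,
\begin{equation}\label{eq:second}
\E|\alpha(Y)-\alpha(X)|\leq\E\alpha(X)\;\E\bigl[e^{2S|Z|/\sqrt T}-1\bigr]\leq\gamma\,\E\alpha(X).
\end{equation}

An accepted proposal has the law of $Y$ under the weight $\alpha(Y)\Psi$. Under the weight $\alpha(X)$, the variable $X$ has law $\pi$ and $Z$ is still an independent standard Gaussian. By \eqref{eq:first} and \eqref{eq:second}, the law of an accepted proposal is within total variation distance $5\gamma$ of $\pi*\mathcal N(0,\mathrm{Id}/T)$. All trials are rejected with probability at most $(1-1/Q)^{Q\log(1/\gamma)}\leq\gamma$. Finally, the projection onto the ball is a contraction that fixes the support of $\pi$, and its range has diameter $2R$. The $2$-Wasserstein error is thus at most $2R\sqrt{6\gamma}+\sqrt{d/T}\leq\eps$.
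\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Apply Theorem \ref{thm:sampler} to the guide of Proposition \ref{prop:explicit}. Here $Q$, $S$ and $\log(e/\eta)$ are at most $(2k\Lambda)^{Ck}$, and $\eta=8^{-k\lceil8a\rceil}\geq8^{-k}e^{-17ka}$. The last claim is Remark \ref{rem:a}.
\end{proof}

\section{}\label{app:B}

\subsection{Proofs of the results on optimal guides}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
(i) The first inequality is immediate. For the second, let $g$ be an $(\eta',Q)$-guide and put $g'=(1-\eta)g+\eta\bar g$, with coefficients $(1-\eta)c_j+\eta|c_j|$. Its majorant is at most $\bar g\leq g'/\eta$, and $g\leq g'\leq(1+\eta/\eta')g$. Hence $g'$ is an $(\eta,2Q\eta/\eta')$-guide.

(ii) Write $\Delta=\Delta(f)$. If $g$ is an $(\eta,Q)$-guide, then $\log\bar g$ is convex and $f\leq\log\bar g\leq f+\log(Q/\eta)$. Thus $\Delta\leq\log(Q/\eta)$, which is the lower bound.

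For the upper bound we use a log-sum-exp envelope of $f^{**}$, following the treatment of convex rewards in \cite{MRR2}. Let $f^*(\omega)=\max_{v\in K}(\ip\omega v-f(v))$ and
\[
g_0(u)=\sum_{\omega\in\mathbb Z^k,\ |\omega|_\infty\leq5\Lambda^2}e^{\ip\omega u-f^*(\omega)}\leq(11\Lambda^2)^ke^{f(u)}.
\]
Fix $u\in K$. Put $v=\Lambda u/(\Lambda+1)$ and let $\ell$ be a subgradient of $f^{**}$ at $v$. The oscillation of $f^{**}$ is at most $2\Lambda$, so $\ip{\ell}{u'-v}\leq2\Lambda$ for all $u'\in K$. Taking $u'=v+\operatorname{sign}(\ell)/(\Lambda+1)$ gives $|\ell|_1\leq4\Lambda^2$. Taking $u'=0$ gives $\ip{\ell}{u-v}=\ip\ell v/\Lambda\geq-2$. Therefore
\[
\ip\ell u-f^*(\ell)\geq f^{**}(v)+\ip\ell{u-v}\geq f(u)-\Delta-3.
\]
Rounding $\ell$ to a nearest lattice point changes the left-hand side by at most $k$. Hence $e^{\Delta+k+3}g_0$ is a $(1,Q)$-guide with $Q=e^{\Delta+3}(11e\Lambda^2)^k$, and $11e<30$.

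(iii) We may assume that $f(0)=0$. Write $Q=Q_f(\eta)\leq e^{2\Lambda}$ and let $g$ be an $(\eta,2Q)$-guide. On $K$ we have $e^{-\Lambda}\leq g\leq2e^{3\Lambda}$ and $\bar g\leq E:=2e^{3\Lambda}/\eta$.

\textit{Step One: smoothing.} Put $s=1/(3\Lambda)$ and $M=4\Lambda$. Let $\kappa_0(z)=c\,(e^{-M|z|}-e^{-M})$ be a probability density on $[-1,1]$. Then $c\leq M$, the density vanishes at $\pm1$, and $|\kappa_0'|\leq M\kappa_0+M^2e^{-M}$. With $\kappa=\kappa_0^{\otimes k}$, define
\[
g_1(u)=\int_Kg\bigl((1-2s)u+sv\bigr)\,\kappa(v)\,\df v.
\]
This is an exponential sum, and $\bar g_1$ is the same average of $\bar g$. For $u\in K$, the argument of $g$ lies in $(1-s)K$ and within distance $1/\Lambda$ of $u$. Hence
\[
e^{f-1}\leq g_1\leq2Qe^{f+1},\qquad g_1\geq e^{-\Lambda},\qquad\eta\bar g_1\leq g_1.
\]
Integration by parts in $v_i$ gives
\[
|\partial_ig_1|\leq s^{-1}\bigl(Mg_1+2M^2e^{-M}\cdot2e^{3\Lambda}\bigr)\leq s^{-1}(M+4M^2)\,g_1\leq C\Lambda^3g_1.
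\]

\textit{Step Two: removing large frequencies.} Summing $\bar g$ over the vertices of $K$ shows that $\sum_j|c_j|e^{|\omega_j|_1}\leq2^kE$. On $K$, the $j$th term of $g_1$ is bounded in absolute value by $|c_j|e^{(1-s)|\omega_j|_1}$, and its partial derivatives by $|\omega_j|_1$ times this number. Delete the terms with $|\omega_j|_1>\Omega$. This changes each of $g_1$, $\bar g_1$ and $\partial_ig_1$ by at most
\[
2^kE\sup_{w\geq\Omega}(1+w)e^{-sw},
\]
which is at most $e^{-\Lambda}/4$ for $\Omega=C_k\Lambda(\Lambda+\log(1/\eta))$.

\textit{Step Three: reducing the number of terms.} The remaining positive coefficients define a finitely supported measure on $\{|\omega|_1\leq\Omega\}$ of mass at most $\bar g_1(0)\leq E$. By Carath\'eodory's theorem, there is a positive measure on at most $(q+1)^k$ of its atoms with the same moments of degree at most $q$. Expand $e^{\ip\omega u}$ and $\omega_ie^{\ip\omega u}$ in $\omega$. This shows that the replacement changes the positive part of the sum, and each of its partial derivatives, by at most $2E\,\Omega^{q+1}e^\Omega/q!$ on $K$. For $q=\lceil C\Omega\rceil$ this is at most $e^{-\Lambda}/8$. We treat the negative coefficients in the same way and call the result $g_2$.

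In total, $g_2$, $\bar g_2$ and $\partial_ig_2$ differ from $g_1$, $\bar g_1$ and $\partial_ig_1$ by at most $e^{-\Lambda}/2\leq g_1/2$. Therefore
\[
g_1/2\leq g_2\leq3g_1/2,\qquad\eta\bar g_2\leq3g_2,\qquad|\partial_ig_2|\leq C\Lambda^3g_2.
\]
As $6e^2<45$, the sum $2e\,g_2$ is an $(\eta/3,45Q)$-guide. It has at most $2(q+1)^k$ terms and frequencies bounded by $\Omega$, which gives the stated size.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $\mathcal C$ be the set of pairs $(\varphi,\psi)\in C(K)^2$ such that
\[
\varphi\leq g-\eta\bar g\qquad\text{and}\qquad g+\eta\bar g\leq\psi
\]
for some exponential sum $g$. This is a convex cone. Suppose that $(e^f,Qe^f)$ lies in its closure. Then, for every $c\in(0,1)$, some $g$ satisfies $(1-c)e^f\leq g-\eta\bar g$ and $g\leq(1+c)Qe^f$. The sum $g/(1-c)$ is an $(\eta,Q(1+c)/(1-c))$-guide, which contradicts $Q<Q_f(\eta)$ for small $c$.

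By the Hahn--Banach and Riesz theorems, there are finite signed measures $\mu,\nu$ with $\mu(e^f)>Q\nu(e^f)$ and $\mu(\varphi)\leq\nu(\psi)$ for all $(\varphi,\psi)\in\mathcal C$. Taking $g=0$ shows that both measures are positive. Taking $g(u)=\pm e^{\ip\omega u}$ gives
\[
(1-\eta)\widehat\mu(\omega)\leq(1+\eta)\widehat\nu(\omega),\qquad(1-\eta)\widehat\nu(\omega)\leq(1+\eta)\widehat\mu(\omega),
\]
which is the second part of \eqref{eq:dual}. The strict inequality implies $\mu\neq0$, and hence also $\nu\neq0$.
\end{proof}

\subsection{The lower bound}
We first show that the measures in \eqref{eq:dual} are also hard to distinguish with slowly varying analytic test functions.

\begin{lemma}\label{lem:analytic}
Let $\mu,\nu$ satisfy \eqref{eq:dual} with $\eta\leq1/2$. Put $q=\lceil\log_2(1/\eta)\rceil$ and $D=11q$. If $\varphi$ is holomorphic near $\mathbb D=\{u\in\mathbb C^k:|u|_\infty\leq D\}$, then for all $\omega\in\R^k$,
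\[
\Bigl|\int_K\varphi(u)e^{\ip\omega u}(\mu-\nu)(\df u)\Bigr|\leq2^{k+2}\,\eta\,\widehat\nu(\omega)\max_{\mathbb D}|\varphi|.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\mu+\nu$, so that $\widehat\lambda\leq4\widehat\nu$. For a multi-index $\mathbf n$, put $F_{\mathbf n}(\omega)=\int u^{\mathbf n}e^{\ip\omega u}(\mu-\nu)(\df u)$. We claim that
\begin{equation}\label{eq:moments}
|F_{\mathbf n}|\leq(2eq)^{|\mathbf n|_1}\,\eta\,\widehat\lambda\qquad\text{on }\R^k.
\end{equation}
For $\mathbf n=0$ this is \eqref{eq:dual}. Suppose that it holds for $\mathbf n$, and write $A=(2eq)^{|\mathbf n|_1}\eta\geq\eta$. Fix $\omega$ and a coordinate vector $\mathbf e_i$. For $|s|\leq1$, the function $F(s)=F_{\mathbf n}(\omega+s\mathbf e_i)$ satisfies
\[
|F(s)|\leq eA\,\widehat\lambda(\omega),\qquad|F^{(q+1)}(s)|\leq e\,\widehat\lambda(\omega).
\]
Since $1/(q+1)!\leq2^{-q}\leq\eta$, its Taylor polynomial $U$ of degree $q$ at zero is bounded by $2eA\widehat\lambda(\omega)$ on $[-1,1]$. Bernstein's inequality states that $|U'(0)|\leq q\max_{[-1,1]}|U|$. As $U'(0)=F_{\mathbf n+\mathbf e_i}(\omega)$, the claim \eqref{eq:moments} follows by induction.

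The Taylor series of $\varphi$ converges uniformly on $K$, and its coefficients are bounded by $D^{-|\mathbf n|_1}\max_{\mathbb D}|\varphi|$. Since $2eq/D\leq1/2$ and $\sum_{\mathbf n}2^{-|\mathbf n|_1}=2^k$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:lower}
There is $A_k\geq2$, depending only on $k$, with the following property. Let $\eta\in(0,1/2]$, $d\geq k+16\Lambda$ and $R\geq A_kd^2\log^2(1/\eta)$. Let $L$ be the projection onto the first $k$ coordinates. Then every $(1,A_kR\eta)$-sampler makes at least $Q_f(\eta)/50-1$ queries.
\end{proposition}

\begin{proof}
We may assume that $Q_f(\eta)>50$. Fix $Q\in(50,Q_f(\eta))$. Let $\mu,\nu$ be as in Proposition \ref{prop:dual} and $D$ as in Lemma \ref{lem:analytic}. Put $n=d-k$. If $A_k$ is large enough, then
\begin{equation}\label{eq:R}
R^2\geq8kD^2n^2\bigl(n\log(2\pi n)+\log(4/\eta)\bigr),
\end{equation}
where $\pi$ denotes the number. In particular, $R^2\geq2kD^2$, $R^2\geq8kn^2$ and $R\geq8n$.

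\textit{Step One: spherical caps.} Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^n$, and let $v(\phi)$ be the measure of a cap of angular radius $\phi$. Thus $v(\phi)$ is proportional to $\int_0^\phi\sin^{n-2}$. Concavity of the sine on $[0,\pi]$ gives
\begin{equation}\label{eq:caps}
v(c\phi)\leq c^{n-1}v(\phi),\qquad c\geq1,\ c\phi\leq\pi.
\end{equation}
Choose $\phi\leq\pi/2$ with $v(\phi)=9/Q$. We use the bound $\sigma\{w_1\geq1/2\}\leq e^{-n/8}$ from \cite[Lemma 2.2]{Ball}. It gives $v(1)\leq e^{-2\Lambda}\leq1/Q$, so that $\phi\geq1$. By \eqref{eq:caps},
\begin{equation}\label{eq:caps2}
v(\phi+1/n)\leq e\,v(\phi)\leq25/Q,\qquad v(1/(2n))\geq(2\pi n)^{-n}.
\end{equation}
For a unit vector $z$, let $\mathcal S_z$ be the cap of radius $\phi$ around $z$, and define the cone
\[
\mathcal K_z=\{(\omega,y)\in\R^k\times\R^n:\ y\neq0,\ \angle(y,z)\leq\phi+1/n\}.
\]

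\textit{Step Two: the priors.} For $u\in K$ and a unit vector $w\in\R^n$, put
\[
x(u,w)=(u,\rho(u)w),\qquad\rho(u)=\bigl(R^2-\textstyle\sum_iu_i^2\bigr)^{1/2}.
\]
Let $p_0$ and $p_z$ be the normalised images under this map of
\[
\nu\otimes\sigma\qquad\text{and}\qquad\nu\otimes\sigma|_{\mathcal S_z^c}+\mu\otimes\sigma|_{\mathcal S_z}.
\]
Both are supported on \eqref{eq:support}. Since $|x(u,w)|=R$, their denoisers $m_0$ and $m_z$ do not depend on $t$. By \eqref{eq:dual} and the choice of $\phi$, the target associated with $p_z$ gives mass at least $9/10$ to $\{w\in\mathcal S_z\}$.

\textit{Step Three: comparison of the denoisers.} We claim that
\begin{equation}\label{eq:close}
|m_z(\theta)-m_0(\theta)|\leq C_kR\eta\qquad\text{for all }\theta=(\omega,y)\notin\mathcal K_z,
\end{equation}
with a constant that does not depend on $A_k$. Let $Z_0$ and $Z_z$ be the integrals of $e^{\ip{\theta}{x(u,w)}}$ against the two unnormalised measures. For a function $\psi$ on $\R^d$, define
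\[
\mathcal I(\psi)=\int_{\mathcal S_z}\int_K\psi(x(u,w))\,e^{\ip\omega u+\rho(u)\ip yw}\,(\mu-\nu)(\df u)\,\sigma(\df w).
\]
Then $Z_z-Z_0=\mathcal I(1)$, and for every unit vector $\xi\in\R^d$,
\[
Z_0\ip{\xi}{m_z-m_0}=\mathcal I(\ip\xi\cdot)-\mathcal I(1)\ip{\xi}{m_z}.
\]
As $|m_z|\leq R$, it suffices to show that $|\mathcal I(\psi)|\leq C_k\eta Z_0$ for $\psi=1$ and for $\psi=\ip\xi\cdot/R$.

Suppose first that $|y|\leq R/(kD^2)$. On $\mathbb D$ we have $|\sum_iu_i^2|\leq kD^2\leq R^2/2$. Hence $\rho$ is holomorphic near $\mathbb D$, and $|\rho-R|\leq kD^2/R$ on $\mathbb D$. For fixed $w$, the function
\[
\varphi(u)=\psi(x(u,w))\,e^{(\rho(u)-R)\ip yw}
\]
is thus holomorphic near $\mathbb D$ and bounded by $3e$ on $\mathbb D$. Lemma \ref{lem:analytic} gives
\[
|\mathcal I(\psi)|\leq3e\,2^{k+2}\eta\,\widehat\nu(\omega)\int e^{R\ip yw}\sigma(\df w)\leq3e^22^{k+2}\eta\,Z_0.
\]

Suppose now that $|y|>R/(kD^2)$. Since $\theta\notin\mathcal K_z$, every $w\in\mathcal S_z$ makes an angle of at least $1/n$ with $y$. Using $|\psi|\leq1$, $0<\rho\leq R$ and $\widehat\mu+\widehat\nu\leq4\widehat\nu$, we get
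\[
|\mathcal I(\psi)|\leq4\,\widehat\nu(\omega)\,e^{R|y|\cos(1/n)}.
\]
On the other hand, $\rho\geq R-k/R$ on $K$. Restricting to the cap of radius $1/(2n)$ around $y/|y|$ and using \eqref{eq:caps2},
\[
Z_0\geq(2\pi n)^{-n}\,\widehat\nu(\omega)\exp\Bigl(R|y|\Bigl(\cos\frac1{2n}-\frac k{R^2}\Bigr)\Bigr).
\]
We have $\cos\frac1{2n}-\cos\frac1n\geq\frac1{4n^2}$ and $k/R^2\leq\frac1{8n^2}$. Together with \eqref{eq:R}, this yields
\[
\frac{|\mathcal I(\psi)|}{Z_0}\leq4(2\pi n)^n\exp\Bigl(-\frac{R^2}{8kD^2n^2}\Bigr)\leq\eta.
\]
This proves \eqref{eq:close}.

\textit{Step Four: conclusion.} Let $\widetilde m_z$ be equal to $m_z$ on $\mathcal K_z$ and to $m_0$ elsewhere. By \eqref{eq:close}, it is an $A_kR\eta$-accurate oracle for $p_z$ if $A_k$ is large enough. Consider an algorithm that makes at most $N$ queries, where $N+1\leq Q/50$. Run it with the oracle $m_0$ and draw $z\sim\sigma$ independently. By \eqref{eq:caps2}, each query, as well as the output, lies in $\mathcal K_z$ with probability at most $25/Q$. With probability at least $1/2$ none of them does. On this event, the run with the oracle $\widetilde m_z$ and the same internal randomness is identical. Hence there is a $z$ for which the output under $\widetilde m_z$ lies outside $\mathcal K_z$ with probability at least $1/2$.

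A point $x(u,w)$ with $w\in\mathcal S_z$ has distance at least $\rho(u)\sin(1/n)\geq R/(4n)\geq2$ from the complement of $\mathcal K_z$. Under any coupling, the output and the target for $p_z$ are therefore at distance at least $2$ with probability at least $9/10-1/2$. Their squared $2$-Wasserstein distance is at least $8/5>1$. Thus every $(1,A_kR\eta)$-sampler has $N>Q/50-1$, and we let $Q\uparrow Q_f(\eta)$.
\end{proof}

\subsection{Proofs of the results on query complexity}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
(i) Let $S=C_k(\Lambda+\log(1/\delta))^{2k+1}$, let $P_0$ be as in Theorem \ref{thm:sampler}, and put $\eta=3P_0\delta$. If the exponent in $P$ is large enough, then $3P_0\leq P$, so that $\delta\leq\eta\leq1$. Proposition \ref{prop:Q}(iii) provides an $(\eta/3,45Q_f(\eta))$-guide of size at most $S$. With this guide, Algorithm \ref{alg:main} is an $(\eps,\delta)$-sampler. By Proposition \ref{prop:Q}(i), its cost is at most
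\[
45\,Q_f(\eta)P_0\log^2(e/\delta)\leq270\,P_0^2\log^2(e/\delta)\,Q_f(\delta)\leq P\,Q_f(\delta).
\]

(ii) Put $\eta=\delta/(A_kR)\leq1/2$. Then $\log^2(1/\eta)\leq A_k'R^{1/3}+2\log^2(1/\delta)$ for a constant $A_k'$ depending only on $k$. If $C_k$ is large enough, the assumption on $R$ therefore implies $R\geq A_kd^2\log^2(1/\eta)$. By Propositions \ref{prop:lower} and \ref{prop:Q}(i), the number of queries is at least
\[
\frac{Q_f(\eta)}{50}-1\geq\frac{Q_f(\delta)}{100A_kR}-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:robust}]
Suppose that $\Delta(f_\Lambda)=O(\log\Lambda)$. By Proposition \ref{prop:Q}(ii) and (iii) with $\eta=1$, there is a $(1/3,Q)$-guide for which both $Q$ and the size are polynomial in $\Lambda$. Theorem \ref{thm:sampler} shows that the family is robustly tractable.

Conversely, suppose that it is robustly tractable with a polynomial $P$, which we may take to be at least one. Choose $d=k+\lceil16\Lambda\rceil$, $R=\Lambda^4$, $\eps=1$ and $\delta=1/P$. Then $\log(1/\delta)=O(\log\Lambda)$, so Theorem \ref{thm:complexity}(ii) applies for large $\Lambda$. With Proposition \ref{prop:Q}(ii) it gives $e^{\Delta(f_\Lambda)}\leq C_kRP(P+1)$, which is polynomial in $\Lambda$. For bounded $\Lambda$ we use $\Delta(f_\Lambda)\leq2\Lambda$.
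\end{proof}

\section{}\label{app:C}

\subsection{Proofs of Section \ref{sec:case}}

\begin{proof}[Proof of Corollary \ref{cor:quadratic}]
The prior proportional to $e^{\ip vx}p(\df x)$ has denoiser $m(t,\theta+v)$, so we may assume that $v=0$. Write $A=U^\top\operatorname{diag}(\lambda_1,\dots,\lambda_k)U$, where $U\in\R^{k\times d}$ has orthonormal rows. Put $L=U/R$ and $f(u)=R^2\sum_i\lambda_iu_i^2$. Then $f(Lx)=x^\top Ax$, and Assumption \ref{ass:a} holds with $a=\|A\|R^2$, $\Lambda=1+2ka$ and the gradients of $f$ as slopes. The claim follows from Theorem \ref{thm:poly}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Here $k=1$ and $\Lambda=2a$, and Assumption \ref{ass:a} holds with the given $a$. Part (i) is thus a case of Theorem \ref{thm:poly}. For (ii), note that $f^{**}\equiv-a$, so that $\Delta(f)=a$. Proposition \ref{prop:Q}(ii) gives $Q_f(e^{-a/2})\geq e^{a/2}$. The claim follows from Theorem \ref{thm:complexity}(ii) with $R=C_1d^3\log^2(2e^{a/2})$.
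\end{proof}

\end{document}
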